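\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf Optimal decay of reconstruction error\\ from memoryless binary measurements of sparse signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Describing an $s$-sparse vector in the unit ball of $\R^n$ to accuracy $\gamma$ takes about $s\log(n/s)+s\log(1/\gamma)$ bits.
The one-bit compressed sensing schemes in the literature that recover all such vectors in polynomial time pay the product $s\log(n/s)\log(1/\gamma)$, whether they use adaptive thresholds or noise shaping.
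We show that the sum suffices, even for a quantizer with no memory and no feedback.
Each bit is a fixed square wave applied to a fixed linear measurement.
The decoder runs in polynomial time, works for all signals at once, is stable under noise and sparsity defects, and keeps its full accuracy when an adversary flips one fifth of the bits.
Without flips we obtain the error $2^{-(1-o(1))m/s}$ from $m$ bits, and no encoder has a better exponent.
We also determine whether adaptive thresholds, the setting of Baraniuk, Foucart, Needell, Plan and Wootters, can give exponential decay with little memory.
For a suitable measurement matrix, plain bisection attains the optimal exponent.
For a Gaussian matrix, any causal threshold rule with exponential decay needs about as much memory as it takes to store the signal.
\end{abstract}

\section{Introduction}

Compressed sensing acquires a signal $x\in\R^n$ through linear measurements $\ip{a_i}{x}$, $i=1,\dots,m$.
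If $x$ is \emph{$s$-sparse}, meaning that it has at most $s$ nonzero entries, then about $s\log(n/s)$ measurements permit stable and efficient recovery.
A digital device must also quantize, and in \emph{one-bit compressed sensing} it keeps one bit of each measurement.
The number $m$ is then both the number of measurements and the length of the description of $x$.
We study how the reconstruction error decays with $m$, or with the \emph{oversampling factor}
\[
\lambda:=\frac{m}{s\log(en/s)} .
\]

\subsection{Motivation and previous work}

The benchmark is an encoder that sees $x$ itself.
To describe every $s$-sparse vector of the unit ball to a small accuracy $\gamma$, it needs
\begin{equation}\label{eq:entropy}
m\ \ge\ s\log_2(1/\gamma)\qquad\text{and}\qquad m\ \ge\ c\,s\log(en/s)
\end{equation}
bits, and a constant times the sum is enough; see \cite{BJKS}.
So for large $\lambda$ the best conceivable error is about $2^{-m/s}$.

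Comparing the measurements with fixed thresholds gives only an error of order $1/\lambda$, up to logarithms \cite{JLBB,MM}.
Baraniuk, Foucart, Needell, Plan and Wootters \cite{BFNPW} improved this to
\begin{equation}\label{eq:old}
\|x-\hat x\|_2\le 2^{-c\lambda}
\end{equation}
by choosing the thresholds adaptively.
Their quantizer reconstructs the signal as it goes, and they asked for low-memory methods that avoid this computation.
Noise shaping, which feeds back analog values, has since reached essentially the rate \eqref{eq:old} with simple circuits \cite{CG,HS,SWY}.

The exponent in \eqref{eq:old} falls short of the benchmark by the factor $\log(en/s)$.
In effect, these schemes pay for locating the support again at every binary digit of accuracy.
Boufounos \cite{B12} showed that a periodic one-bit quantizer retains enough information to come close to \eqref{eq:entropy}, but no efficient decoder is known for his measurements.
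This leaves a question that goes back to the first studies of quantized compressed sensing \cite{CR,GFR}.
Can linear measurements, a simple quantizer and an efficient decoder compress as well as an encoder that knows the signal?

\subsection{Our contributions}

We show that they can, provided that we may design the measurement matrix.

\subsubsection{Measurement models}

Let $\sq$ be the $1$-periodic square wave equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$.
A \emph{memoryless scheme} takes measurements of the kind introduced in \cite{B12},
\begin{equation}\label{eq:model}
y_i=f_i\,\sq\big(\omega_i(\ip{a_i}{x}+e_i)+\theta_i\big),\qquad i=1,\dots,m .
\end{equation}
The vectors $a_i$, frequencies $\omega_i\ge0$ and shifts $\theta_i$ are fixed in advance.
The noise $e\in\R^m$ and the sign flips $f\in\{\pm1\}^m$ may be adversarial.
When $\omega_i$ is small enough, \eqref{eq:model} acts on bounded inputs as a comparison with a fixed threshold.

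A \emph{threshold scheme with $B$ bits of memory} takes measurements of the kind used in \cite{BFNPW},
\begin{equation}\label{eq:thr}
y_i=\sign(\ip{a_i}{x}+e_i-\tau_i).
\end{equation}
It keeps a state $\xi_i\in\{0,1\}^B$, with $\xi_0$ fixed.
The threshold $\tau_i$ is any function of $i$, $\xi_{i-1}$ and $a_1,\dots,a_i$.
The new state $\xi_i$ is any function of these data and $y_i$.

In both models the decoder knows the scheme and sees $y$.
All our constructions have $\|a_i\|_2=\sqrt n$, so noise is measured on the same scale as for a standard Gaussian matrix.

\subsubsection{Overview of the main result}

Write $\sigma_s(x)_1$ for the $\ell_1$-distance from $x$ to the $s$-sparse vectors.

\begin{theorem}[Main theorem]\label{thm:main}
For all $1\le s\le n$ and $0<\gamma\le\frac12$ there are a memoryless scheme with
\[
m\le C\big(s\log(en/s)+s\log(1/\gamma)\big)
\]
and a polynomial-time decoder with the following property.
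For all $x\in B_2^n$ and $e\in\R^m$ with
\[
\frac{\sigma_s(x)_1}{\sqrt s}+\frac{\|e\|_1}{m}\le c\gamma ,
\]
and for every choice of at most $m/5$ sign flips, the output satisfies $\|x-\hat x\|_2\le\gamma$.
The positive constants $c$ and $C$ are absolute.
\end{theorem}

Thus the error is $2^{-cm/s}$ as soon as $\lambda$ exceeds a constant.
The decoder reads all binary digits of an entry at once, from hash buckets in which that entry is nearly alone.
This handles most of the large entries, and we recurse on the rest with half the sparsity.
The small errors grow by a constant factor at each level of the recursion, and convex programs remove this growth on the way back.

\subsubsection{Robustness}

The scheme of \cite{BFNPW} tolerates $cs\log(n/s)$ arbitrary flips, which is a vanishing fraction of the bits as $\lambda$ grows.
With fixed thresholds, a constant fraction of flips leaves a constant error; see \cite{MM}.
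In Theorem~\ref{thm:main} the flips leave no error floor.
The fraction $1/5$ cannot be raised above $1/4$ for any scheme without feedback.
Indeed, by the Plotkin bound, among many well-separated signals two have encodings at Hamming distance at most $(\frac12+o(1))m$.
Table~\ref{tab} summarizes the guarantees.

\begin{table}[ht]
\centering
\caption{Uniform guarantees for $s$-sparse signals with polynomial-time decoding.}\label{tab}
\smallskip
\begin{tabular}{|l|l|l|l|l|}\hline
&\bf Matrix&\bf Quantizer&\bf Error&\bf Flips\\\hline
\cite{BFNPW}&Gaussian&computed thresholds&$2^{-cm/(s\log(n/s))}$&$cs\log(n/s)$\\\hline
\cite{SWY}&subgaussian&Sigma-Delta and encoding&$2^{-cm/(s\log n)}$&---\\\hline
Theorem~\ref{thm:main}&designed&memoryless&$2^{-cm/s}$&$m/5$\\\hline
Theorem~\ref{thm:sharp}&designed&bisection or memoryless&$2^{-(1-o(1))m/s}$&---\\\hline
\end{tabular}
\end{table}

\subsubsection{Relationship to adaptive thresholds}

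Without flips we can reach the exact exponent, and ordinary comparators suffice.

\begin{theorem}[Sharp exponent]\label{thm:sharp}
Let $1\le s\le n$, $0<\eps<1$ and $0<\gamma\le\frac12$.
There are two schemes with polynomial-time decoders and
\[
m\le(1+\eps)\,s\log_2(1/\gamma)+C\eps^{-2}s\log(en/s)
\]
such that, in the absence of flips, the following holds for all $x\in B_2^n$ and $e$ with $\sigma_s(x)_1/\sqrt s+\|e\|_\infty\le c\gamma$.
\begin{itemize}
\item[(a)] The first is a threshold scheme with at most $m/s$ bits of memory, whose only adaptive step is bisection of an interval. Its error is at most $(en/s)^{C/\eps}\gamma$.
\item[(b)] The second is memoryless. Its error is at most $\gamma$.
\end{itemize}
\end{theorem}

Taking $\eps=\lambda^{-1/3}$, both schemes recover noiseless $s$-sparse signals with error at most
\[
2^{-(1-C\lambda^{-1/3})\,m/s},
\]
while \eqref{eq:entropy} rules out any error below $2^{-m/s}$.
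Part (a) has no analogue for Gaussian matrices.

\begin{theorem}[Gaussian thresholds need memory]\label{thm:lower}
Let $2\le s\le n$ and $\lambda\ge1$, let the $a_i$ be independent standard normal vectors, and let $e=0$.
For every threshold scheme with $B$ bits of memory and every decoder, there is an $s$-sparse $x\in B_2^n$ such that, with probability at least $\frac12$,
\[
\|x-\hat x\|_2\ \ge\ c\Big(\frac sm\Big)^4\min\Big\{1,\ \frac ns\,2^{-B/s}\Big\}.
\]
\end{theorem}

So with $B\le s\log_2(n/s)$ the decay is only polynomial.
Any accuracy $\gamma<c(s/m)^4$ forces
\[
B\ \ge\ s\log_2(n/s)+s\log_2(1/\gamma)-4s\log_2(m/s)-Cs .
\]
The first two terms are the cost of storing the signal, which is what the quantizer of \cite{BFNPW} does.

\subsection{Organization}

Section~\ref{sec:blocks} states three building blocks.
Section~\ref{sec:frame} assembles them into a general form of Theorem~\ref{thm:main}.
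All proofs are in Section~\ref{sec:proofs}.
Section~\ref{sec:disc} discusses related work and the limits of the results.

\subsection{Notation}

The letters $c,C$ denote positive absolute constants that may change from line to line.
We write $B_p^n$ for the unit $\ell_p$-ball, $x_S$ for the restriction of $x$ to an index set $S$, and $H_k(x)$ for the restriction to its $k$ largest entries in magnitude.
Let $\T=\R/\Z$, and let $|t|_\T$ be the distance from $t$ to $\Z$.
For $k>0$ put $\Lambda(k)=k\log(e+n/k)$.
This function is increasing and satisfies $\Lambda(k/2)\le0.85\,\Lambda(k)$ and $\Lambda(2k)\le2\Lambda(k)$.
Running times are polynomial in $n$ and the number of measurements.
We count arithmetic operations, and as usual we regard the explicit convex programs below as solvable in polynomial time.

\section{Recovery from phases}\label{sec:blocks}

We first work with linear measurements modulo $1$, and pass to bits afterwards.

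\begin{definition}
A \emph{sketch} of \emph{length} $N$ is a map $\Phi:\R^n\to\T^N$ of the form $\Phi(x)=Mx+\theta \bmod 1$.
Its \emph{gain} is the largest $\ell_2$-norm of a row of $M$, divided by $\sqrt n$.
A vector $\phi'\in\T^N$ is a \emph{$\beta$-copy} of $\phi\in\T^N$ if $|\phi_i'-\phi_i|_\T\le\beta$ for all but at most $\beta N$ indices $i$.
We call the exceptional entries \emph{inaccurate}.
\end{definition}

From now on $\beta\le2^{-16}$ is a sufficiently small absolute constant, and ``copy'' means $\beta$-copy.
For any known $z$, a copy of $\Phi(x)$ yields a copy of $\Phi(x-z)$ by subtracting $Mz$.
The decoder can therefore measure its own residuals without feedback.

\subsection{Convex programming}

The first block turns a bound in $\ell_1$ into a smaller error in $\ell_2$.

\begin{prop}\label{prop:polish}
Let $F>\rho>0$ and $J=\lceil\log_2(F/\rho)\rceil$.
There are sketches $\Phi_1,\dots,\Phi_J$, where $\Phi_j$ has length at most $C\Lambda(4^{1-j}F^2/\rho^2)$ and gain at most $C2^{-j}/\rho$, and a polynomial-time algorithm with the following property.
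For every $r$ with $\|r\|_1\le F$, it maps any copies of $\Phi_1(r),\dots,\Phi_J(r)$ to a vector $w$ with $\|r-w\|_2\le\rho$.
\end{prop}

\subsection{Peeling}

The second block halves the number of large entries.
Its cost is additive in $\log(n/k)$ and the logarithm of the dynamic range $Q$.

\begin{prop}\label{prop:peel}
There is an absolute constant $C_0\ge1$ for which the following holds.
Let $1\le k\le2n$ be an integer, $E>0$ and $Q\ge2$.
There are a sketch $\Phi$ of length at most $C(\Lambda(k)+k\log Q)$ and gain at most $C\sqrt k/E$, and a polynomial-time algorithm, such that whenever
\[
\sigma_k(r)_1\le E\qquad\text{and}\qquad\|r\|_1\le QE,
\]
the algorithm maps any copy of $\Phi(r)$ to a vector $u$ with
\[
\sigma_{\lfloor k/2\rfloor}(r-u)_1\le C_0E\qquad\text{and}\qquad\|r-u\|_1\le Q\,C_0E .
\]
\end{prop}

\subsection{From bits to phases}

Some of our sketches are short, so an adversary could destroy one of them with few flips.
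The third block prevents this by spreading every sketch over all the measurements.

\begin{prop}\label{prop:merge}
There is an absolute constant $K$ for which the following holds.
Let $\Phi_1,\dots,\Phi_h$ be sketches with lengths $N_i$ and gains $g_i$, and let $d_1,\dots,d_h$ be positive integers with $\sum_i2^{-d_i}\le1$.
Put $g=\max_iK^{d_i}g_i$.
There are a memoryless scheme with $m\le\max_iK^{d_i}N_i$ and a polynomial-time decoder that returns copies of all of $\Phi_1(x),\dots,\Phi_h(x)$.
It does so for every $x\in\R^n$, every $e$ with $g\|e\|_1\le cm$, and every choice of at most $m/5$ flips.
\end{prop}

\section{Optimal decay: General framework}\label{sec:frame}

Fix $s$, $E>0$ and $Q\ge2$.
Let $k$ be the power of two in $[s,2s)$, and set $k_l=2^{-l}k$ and $E_l=C_0^lE$.
For each level $l=0,\dots,\log_2k$ take
\begin{itemize}
\item the sketch $\Phi_{l,0}$ of Proposition~\ref{prop:peel} with parameters $(k_l,E_l,Q)$, whose algorithm we call $\mathrm{Peel}_l$;
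\item the sketches $\Phi_{l,1},\Phi_{l,2},\dots$ of Proposition~\ref{prop:polish} with $F=4E_{l+1}$ and $\rho=E_l/\sqrt{k_l}$, whose algorithm we call $\mathrm{Polish}_l$.
\end{itemize}
The measurements are those of Proposition~\ref{prop:merge} for all these sketches, with
\begin{equation}\label{eq:depth}
d_{l,j}=\lceil3\log_2(2+l+j)\rceil .
\end{equation}
The decoder first obtains copies of all the $\Phi_{l,j}(x)$ and then runs the following recursion.
An argument $r$ always has the form $x-z$ with $z$ known, and it is accessed only through copies of its sketches.

\begin{center}
\fbox{\begin{minipage}{0.86\textwidth}
{\bf Algorithm} $\mathrm{Recover}_l(r)$
\begin{enumerate}
\item $u\gets\mathrm{Peel}_l(r)$.
\item If $k_l=1$, set $v\gets0$. Otherwise $v\gets H_{k_{l+1}}\big(\mathrm{Recover}_{l+1}(r-u)\big)$.
\item Return $u+v+\mathrm{Polish}_l(r-u-v)$.
\end{enumerate}
\end{minipage}}
\end{center}

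\begin{theorem}\label{thm:general}
This scheme has $m\le C(s\log(en/s)+s\log Q)$.
Suppose that the decoder knows a vector $z$ with
\[
\sigma_s(x-z)_1\le E\qquad\text{and}\qquad\|x-z\|_1\le QE,
\]
that $\|e\|_1/m\le cE/\sqrt s$, and that at most $m/5$ bits are flipped.
Then $\hat x=z+\mathrm{Recover}_0(x-z)$ is computed in polynomial time and satisfies $\|x-\hat x\|_2\le E/\sqrt s$.
\end{theorem}

The same blocks apply to the standard classes of compressible signals.

\begin{cor}\label{cor:lp}
Let $0<p\le1$ and $1\le s\le n$.
There is a memoryless scheme with $m\le C_p\,s\log(en/s)$ whose polynomial-time decoder has error at most $s^{1/2-1/p}$ for all $x\in B_p^n$, when $e=0$ and at most $m/5$ bits are flipped.
\end{cor}

For $m\le n$ this matches the entropy numbers of $B_p^n$ \cite{Kuhn} up to a factor depending only on $p$.
The bounds in \cite{CR,SWY} lose logarithmic factors.

\section{Proofs}\label{sec:proofs}

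\subsection{Optimal decay from the building blocks}

We use the inequality
\begin{equation}\label{eq:H}
\|r-H_k(z)\|_1\le\sigma_k(r)_1+3\sqrt k\,\|r-z\|_2 .
\end{equation}
To see it, let $S$ and $T$ index the $k$ largest entries of $r$ and $z$.
Since $\|z_{S\setminus T}\|_1\le\|z_{T\setminus S}\|_1$,
\[
\|r_{T^c}\|_1-\|r_{S^c}\|_1=\|r_{S\setminus T}\|_1-\|r_{T\setminus S}\|_1\le\|(r-z)_{S\triangle T}\|_1 .
\]
Adding $\|(r-z)_T\|_1$ and applying the Cauchy--Schwarz inequality gives \eqref{eq:H}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The depths \eqref{eq:depth} are admissible because $\sum_{t\ge0}(t+1)(t+2)^{-3}<1$.
At level $l$ we have $F^2/\rho^2=16C_0^2k_l$.
Hence $\Phi_{l,j}$ has
\[
\text{length}\le C\,(0.85)^{l+j}\big(\Lambda(s)+s\log Q\big),\qquad
\text{gain}\le C\,(0.85)^{l+j}\sqrt s/E .
\]
The factor $K^{d_{l,j}}$ grows only polynomially in $l+j$.
So Proposition~\ref{prop:merge} gives the stated bound on $m$, and $g\le C\sqrt s/E$.
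In particular the decoder obtains all the copies.

We show by downward induction on $l$ that
\[
\sigma_{k_l}(r)_1\le E_l,\quad\|r\|_1\le QE_l
\qquad\Longrightarrow\qquad
\|r-\mathrm{Recover}_l(r)\|_2\le E_l/\sqrt{k_l}.
\]
If $k_l=1$, Proposition~\ref{prop:peel} gives $\|r-u\|_1=\sigma_0(r-u)_1\le E_{l+1}$.
If $k_l>1$, it shows that $r-u$ satisfies the hypothesis at level $l+1$.
The induction hypothesis and \eqref{eq:H} then give $\|r-u-v\|_1\le4E_{l+1}$.
In both cases Proposition~\ref{prop:polish} applies to $r-u-v$ and completes the step.
The case $l=0$ is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\|x\|_1\le\sqrt s+\sigma_s(x)_1\le2\sqrt s$.
Apply Theorem~\ref{thm:general} with $z=0$, $E=\sqrt s\,\gamma$ and $Q=2/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
Round $s$ up to a power of two.
Put $\rho_k=k^{1/2-1/p}$, so that $\sigma_k(x)_1\le\sqrt k\rho_k$ for $x\in B_p^n$.
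The estimate $\hat x_1=0$ has error at most $\rho_1$.
If $\|x-\hat x_k\|_2\le\rho_k$, then \eqref{eq:H} gives $\|x-H_k(\hat x_k)\|_1\le4\sqrt k\rho_k$.
Proposition~\ref{prop:polish} with $F=4\sqrt k\rho_k$ and $\rho=\rho_{2k}$ then yields $\hat x_{2k}$ with error at most $\rho_{2k}$.
The $j$th sketch of the stage $k=2^{-l}s$ has length at most $C_p(0.85)^{l+j}\Lambda(s)$.
Combine all the sketches by Proposition~\ref{prop:merge} with the depths \eqref{eq:depth}.
\end{proof}

\subsection{The convex programming block}

Let $\mathcal K_k=B_2^n\cap\sqrt k\,B_1^n$ for $k\ge1$, and let $G\in\R^{q\times n}$ have independent standard normal entries and rows $g_i$.
With probability at least $0.9$, all $z\in\mathcal K_k$ satisfy
\begin{equation}\label{eq:gauss}
\|Gz\|_2\le\sqrt q+C\sqrt{\Lambda(k)},\qquad
\Big|\frac{\|Gz\|_1}{q}-\sqrt{\frac2\pi}\,\|z\|_2\Big|\le C\sqrt{\frac{\Lambda(k)}q}.
\end{equation}
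These are the Chevet--Gordon inequality and \cite[Lemma 2.1]{PVtess}, combined with Gaussian concentration and the bound $C\sqrt{\Lambda(k)}$ on the Gaussian width of $\mathcal K_k$ \cite{PVrob}.
When $q=O(n)$, we also have $\max_i\|g_i\|_2\le C\sqrt n$ with probability at least $0.9$.

\begin{proof}[Proof of Proposition~\ref{prop:polish}]
We go through $j=J,J-1,\dots,1$.
Before step $j$ we hold $w\in FB_1^n$ with $\|r-w\|_2\le R:=2^j\rho$.
Initially $w=0$.
It suffices to halve $R$.

Let $k=\min\{n,4F^2/R^2\}\ge1$, so that $h:=r-w$ lies in $R\mathcal K_k$.
Take $q=\lceil C\Lambda(k)\rceil$ and fix $G$ with rows of norm at most $C\sqrt n$ such that the right-hand sides in \eqref{eq:gauss} are at most $2\sqrt q$ and $1/20$.
Put $P=2^{10}R$ and $\Phi_j(x)=Gx/P\bmod1$.
The length and gain are as claimed.

Represent a copy of $\Phi_j(h)$ in $[-\frac12,\frac12)^q$ and multiply by $P$ to get a vector $v$.
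If $|\ip{g_i}h|>P/4$, then
\[
|v_i-\ip{g_i}h|\le3|\ip{g_i}h|\le12\ip{g_i}h^2/P .
\]
Otherwise this difference is at most $\beta P$ for an accurate entry and at most $P$ for an inaccurate one.
Therefore
\[
q^{-1}\|v-Gh\|_1\le48R^2/P+2\beta P\le R/10 .
\]
Let $\hat h$ minimize $\|v-Gz\|_1$ over $z\in R\mathcal K_k$.
Then $q^{-1}\|G(\hat h-h)\|_1\le R/5$ and $\hat h-h\in2R\mathcal K_k$.
By \eqref{eq:gauss}, $\sqrt{2/\pi}\,\|\hat h-h\|_2\le R/5+R/10$, so $\|\hat h-h\|_2\le R/2$.
Replace $w$ by the Euclidean projection of $w+\hat h$ onto $FB_1^n$.
The projection does not increase the distance to $r$.
\end{proof}

\subsection{The peeling block}

We need two ingredients.
The first is a robust encoding of a single real number.
Put $\beta_1=10^{-3}$.

\begin{lemma}\label{lem:value}
For every $V\ge2$ there are frequencies $\nu_1,\dots,\nu_D\in(0,100]$, with $\log V\le D\le C\log V$, and an algorithm running in time polynomial in $D$ with the following property.
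For every real $v$ with $|v|\le V$, it maps any $\beta_1$-copy of $(\nu_jv\bmod1)_{j\le D}$ to a number within $1$ of $v$.
\end{lemma}

\begin{proof}
Let $U=\lceil C\log V\rceil$ and let $h$ be the number of primes in $[U,2U]$.
Then $h$ is of order $U/\log U$, so for large $C$ we have $U^{0.4h}>2V+3$.
We use the following case of Chinese remainder decoding \cite{GRS}.
An integer in a known interval of length less than $U^{0.4h}$ can be found in polynomial time from its residues modulo these primes, even if $h/10$ residues are wrong.

Let $w=\lceil C\log U\rceil$.
For each of the primes $p$ choose $c_1,\dots,c_w\in\{1,\dots,100p\}$ such that
\begin{equation}\label{eq:cos}
\frac1w\sum_{l=1}^w\cos(2\pi c_lt)\le\frac12\qquad\text{whenever }|t|_\T\ge\frac1{10p}.
\end{equation}
A random choice works.
Indeed, summing a geometric series shows that each term has mean at most $1/20$, and we apply Hoeffding's inequality on a net of mesh $10^{-4}/p$.
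The frequencies are the $D=hw$ numbers $c_l/p$.

Call $p$ \emph{sound} if at most $w/10$ of its entries in the copy are inaccurate.
All but $h/100$ primes are sound.
For each $p$, search for $z_p\in10^{-5}\Z\cap[0,p)$ such that $c_lz_p/p$ is within $1/100$ in $\T$ of the corresponding entry for at least $0.9w$ indices $l$.
Set $z_p=0$ if there is none.
For sound $p$, the grid point nearest to $v \bmod p$ qualifies.
Moreover, any point that qualifies has $|c_l(z_p-v)/p|_\T\le0.011$ for at least $0.8w$ indices.
The average in \eqref{eq:cos} at $t=(z_p-v)/p$ then exceeds $1/2$, so $z_p$ is within $0.1$ of $v$ modulo $p$.

For each $a\in\{0,0.1,\dots,0.9\}$, round the numbers $z_p-a$ to integers and run the Chinese remainder decoder on these residues.
If it returns an integer $N$ with $|N|\le V+1$ that matches at least $0.9h$ residues, output $N+a$.
This happens for some $a$, namely one for which $v-a$ is within $0.05$ of an integer.
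Conversely, for any $a$, each sound prime gives the residue of an integer within $0.6$ of $v-a$, and there are at most two such integers.
An accepted $N$ is congruent to one of them modulo at least $0.4h$ primes, and differs from it by at most $2V+3$.
So the two are equal, and $|N+a-v|\le0.6$.
\end{proof}

The second ingredient is a standard expander.
A \emph{table} is a partition of $\{1,\dots,n\}$ into \emph{buckets}.
Given $D$ tables, an \emph{edge} joins a coordinate to its bucket in one of the tables.
Write $\mathcal N(S)$ for the set of buckets that meet $S$.
The tables form a \emph{$(k,\delta)$-expander} if $|\mathcal N(S)|\ge(1-\delta)D|S|$ whenever $|S|\le k$.

\begin{lemma}\label{lem:exp}
Let $0<\delta<1$, $W=\lceil e^2k/\delta\rceil$ and $D\ge6\delta^{-1}\log(e+n/k)$.
There is a $(k,\delta)$-expander with $D$ tables, each having at most $2W$ buckets of size at most $\lceil n/W\rceil$.
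\end{lemma}

\begin{proof}
Hash the coordinates independently and uniformly into $W$ buckets per table.
For a set of size $t\le\min\{k,n\}$, each edge falls into a bucket already used by the set with conditional probability at most $t/W$.
So the set fails to expand with probability at most
\[
\big(et/(\delta W)\big)^{\delta Dt}\le\big(t/(ek)\big)^{\delta Dt}\le(en/t)^{-3t}.
\]
The last step uses $(ek/t)^{\log(e+n/k)}\ge\max\{e,n/t\}$.
A union bound gives an expander.
Splitting oversized buckets at most doubles their number and can only improve expansion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peel}]
Put $\delta=\beta_1/100$, $C_1=200/\beta_1$ and $\eta=C_1E/k$.
Apply Lemma~\ref{lem:value} with $V=Q(e+n/k)^{6/\delta}$, and take a $(3k,\delta)$-expander with the resulting number $D$ of tables.
For each bucket $b$ of table $j$, the sketch has the entry
\[
\frac{\nu_j}{\eta}\sum_{i\in b}x_i \bmod 1 .
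\]
There are at most $2DW$ entries and each bucket has size at most $3n/k$.
This gives the claimed length and gain.
For small enough $\beta$, a copy has at most $\delta Dk$ inaccurate entries.

Call an edge $(i,b)$ \emph{spoiled} if the entry of $b$ is inaccurate or if $\sum_{i'\in b\setminus\{i\}}|r_{i'}|>E/k$.
We claim that any set $I$ of at most $k$ coordinates has at most $9\delta Dk$ spoiled edges.
Split the coordinates into blocks $S_1,S_2,\dots$ of size $k$, in order of decreasing $|r_i|$.
By the expansion of $I\cup S_1\cup S_2$, at most $6\delta Dk$ edges of $I$ share their bucket with another element of this union.
For $l\ge3$, the expansion of $I\cup S_l$ shows that at most $2\delta Dk$ edges join $S_l\setminus I$ to $\mathcal N(I)$.
Give an edge at $i$ the weight $|r_i|$.
The total weight of these edges is at most
\[
2\delta Dk\sum_{l\ge3}\|r_{S_l}\|_\infty\le2\delta D\sum_{l\ge2}\|r_{S_l}\|_1\le2\delta DE .
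\]
So at most $2\delta Dk$ buckets receive weight more than $E/k$ from them.
The edges of $I$ not already counted lie in distinct buckets.
Adding the inaccurate entries proves the claim.

By the claim, at most $9\delta k/\beta_1\le k/10$ coordinates have more than $\beta_1D$ spoiled edges.
Also at most $k/C_1$ coordinates have $|r_i|>Q\eta$.
Call these coordinates \emph{bad} and the others \emph{good}.
There are at most $k/5$, hence at most $\lfloor k/2\rfloor$, bad coordinates.

On an unspoiled edge in table $j$, the entry is within $\beta+100/C_1\le\beta_1$ of $\nu_jr_i/\eta$.
For each $i$, run the algorithm of Lemma~\ref{lem:value} on the $D$ entries of the buckets containing $i$.
Multiply the result by $\eta$ and clip it to $[-Q\eta,Q\eta]$, obtaining $t_i$; put $t_i=0$ if there is no result.
For good $i$ we have $|t_i-r_i|\le\eta$.
Set $u_i=t_i$ if $|t_i|>2\eta$, and $u_i=0$ otherwise.

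A good coordinate with $u_i\ne0$ has $|r_i|>\eta\ge E/k$, so there are at most $2k$ of them.
A good coordinate with $u_i=0$ has $|r_i|\le3\eta$.
Hence the good coordinates contribute at most $2k\eta+3k\eta+E\le6C_1E$ to $\|r-u\|_1$.
The bad ones contribute at most $QE+kQ\eta\le2C_1QE$.
The proposition follows with $C_0=8C_1$.
\end{proof}

\subsection{Protection against sign flips}

Say that a sketch $\Psi$ of length $m$ \emph{protects} a family of sketches if for every $x$:
\begin{itemize}
\item[(P1)] at most $m/2000$ entries of $\Psi(x)$ lie within $10^{-4}$ of $\{0,\frac12\}$;
\item[(P2)] a polynomial-time decoder maps any sign vector that differs from $\sq(\Psi(x))$ in at most $0.201m$ places to copies of the values at $x$ of all sketches in the family.
\end{itemize}

\begin{lemma}\label{lem:amp}
There is an absolute constant $K_0$ such that every sketch $\Phi$ of length $N$ and gain $g$ is protected by a sketch of length at most $K_0N$ and gain at most $K_0g$.
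\end{lemma}

\begin{proof}
Take a $d$-regular multigraph on $\{1,\dots,N\}$ whose averaging operator has norm at most $10^{-3}\sqrt\beta$ on functions of mean zero.
Such graphs exist for every $N$ with $d$ depending only on $\beta$ \cite{HLW}.
Let $A$ be a large integer, also depending only on $\beta$.
For $z\in\T^d$ let $\psi(z)$ be the list of the $A^{d+1}$ phases
\[
\ip{c}{z}+a/A,\qquad c\in\{1,\dots,A\}^d,\quad a\in\{1,\dots,A\}.
\]
Write $\phi=\Phi(x)$, and let $z^v\in\T^d$ list the values of $\phi$ at the neighbors of the vertex $v$.
Define $\Psi(x)=(\psi(z^v))_{v\le N}$.
Since the coefficients $c$ are integers, $\Psi$ is a sketch.
Its length is $A^{d+1}N$ and its gain is at most $dAg$.
The shifts $a/A$ are equally spaced, so (P1) holds once $2/A\le10^{-4}$.

Let $\mathrm{dist}$ denote relative Hamming distance and put $W(z)=\sq(\psi(z))$.
Averaging over $a$ gives
\[
\Big|\mathrm{dist}\big(W(z),W(z')\big)-\mathbb E_c\,2|\ip c{z-z'}|_\T\Big|\le 2/A .
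\]
The Fourier series of the triangle wave shows that
\[
2|t|_\T=\frac4{\pi^2}\sum_{j\ge1\text{ odd}}\frac{1-\cos2\pi jt}{j^2}\ \ge\ \frac4{\pi^2}(1-\cos2\pi t).
\]
Suppose that $z$ and $z'$ differ by more than $\beta$ in some coordinate.
Summing a geometric series in that coordinate gives $|\mathbb E_c\cos2\pi\ip c{z-z'}|\le1/(2A\beta)$.
Since $4/\pi^2>0.405$, for large $A$ we get
\begin{equation}\label{eq:dist}
\mathrm{dist}\big(W(z),W(z')\big)\ge0.405 .
\end{equation}
On the other hand, rounding $z$ to the grid of mesh $1/(dA^2)$ moves $W(z)$ by at most $3/A\le10^{-4}$.

Now let $y^v$ be the block of received signs at $v$, and put $F(v)=\mathrm{dist}(y^v,W(z^v))$.
The mean of $F$ is at most $0.201$.
Let $\bar F(u)$ be the average of $F$ over the neighbors of $u$.
By Chebyshev's inequality and the choice of graph, $\bar F(u)\le0.202$ for all but $\beta N$ vertices $u$.

For a vertex $u$ and a grid point $t\in\T$, the decoder computes a cost.
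It is the average, over the edges $uv$, of
\[
\min\big\{\mathrm{dist}(y^v,W(z)) : z\text{ is a grid point whose coordinate for the edge $uv$ equals }t\big\}.
\]
It outputs a value $\phi'_u$ of least cost.
This takes constant time per vertex.
Suppose that $\bar F(u)\le0.202$.
The rounding of $\phi_u$ has cost at most $0.2021$.
By \eqref{eq:dist}, any $t$ with $|t-\phi_u|_\T>\beta$ has cost at least $0.405-0.202=0.203$.
So $\phi'$ is a copy of $\phi$, which is (P2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
Suppose that $\Psi_1$ and $\Psi_2$, of lengths $m_1\ge m_2$, protect two families.
Concatenate $\Psi_1$ with $\lceil m_1/m_2\rceil$ repetitions of $\Psi_2$.
The result has length at most $3m_1$, and each of its two parts makes up at least a third of it.
Let $\Psi$ protect this concatenation, as in Lemma~\ref{lem:amp}.

Apply $\sq$ to a copy of the concatenation.
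By (P1), the signs are wrong on at most a fraction $3\beta+1/2000$ of each part.
A majority vote over the repetitions at most doubles this fraction, so (P2) applies to $\Psi_1$ and $\Psi_2$.
Thus $\Psi$ protects the union of the two families.
Its length and gain are at most $3K_0$ times the larger of the two lengths and the larger of the two gains.

By Kraft's inequality there is a binary tree whose $i$th leaf has depth at most $d_i$.
Protect each $\Phi_i$ by Lemma~\ref{lem:amp} and merge along this tree.
With $K=3K_0^2$, the final sketch $\Psi$ has length $m\le\max_iK^{d_i}N_i$ and gain at most $g$.
Write its entries as $\omega_i\ip{a_i}x+\theta_i$ with $\|a_i\|_2=\sqrt n$ and $0\le\omega_i\le g$.
This defines the scheme.

If $g\|e\|_1\le cm$, then $\omega_i|e_i|>10^{-4}$ for at most $m/2000$ indices.
By (P1), the noise changes at most $m/1000$ signs.
Together with the flips this makes at most $0.201m$ errors, and (P2) applies.
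\end{proof}

\subsection{The sharp exponent}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\delta=\eps/10$, and let $S$ index the $s$ largest entries of $x$.
We locate the support with fixed thresholds, and then measure barely more than $s$ linear forms to high precision.

\medskip\noindent\emph{Step 1: a superset of the support.}
Take a $(2s,\delta)$-expander from Lemma~\ref{lem:exp} with the least permitted $D$.
Compare each bucket sum $\sum_{i\in b}x_i$ with the two thresholds $\pm\vartheta$, where $\vartheta=2\gamma/(\delta\sqrt s)$.
This takes at most $C\delta^{-2}\Lambda(s)$ measurements.
Normalizing the row of a bucket multiplies it by at least $\sqrt{s/2}$, so the noise on a bucket sum is at most $\vartheta/2$.
Let $Z$ be the set of buckets reported to lie outside the two thresholds.
Buckets in $Z$ have sums of magnitude at least $\vartheta/2$, and the others have sums of magnitude at most $3\vartheta/2$.
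In particular
\[
|Z\setminus\mathcal N(S)|\le 2D\sigma_s(x)_1/\vartheta\le\delta Ds .
\]

Start with $T=\emptyset$.
While some $i\notin T$ has at least $D/2$ of its buckets in $Z\cup\mathcal N(T)$, add $i$ to $T$.
We claim that at the end
\begin{equation}\label{eq:T}
|T|\le(1+5\delta)s\qquad\text{and}\qquad\|x_{T^c}\|_1\le11\sqrt s\,\gamma/\delta .
\end{equation}

Consider the first $j\le s$ coordinates outside $S$ that are added.
Each has at most $D/2$ buckets outside $Z$, $\mathcal N(S)$ and the buckets of its predecessors.
Expansion gives $(1-\delta)D(s+j)\le Ds+\delta Ds+Dj/2$, so $j\le5\delta s<s$.
This proves the first bound.

For the second, let $S'=S\setminus T$ and order $S'$ by decreasing $|x_i|$.
Give an edge at $i\in S'$ the weight $|x_i|$, and call it \emph{late} if an earlier element of $S'$ lies in its bucket.
The first $j$ elements have at most $\delta Dj$ late edges.
Summing by parts, the late edges have total weight at most $\delta D\|x_{S'}\|_1$.
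Let $Y=\mathcal N(S')\setminus(Z\cup\mathcal N(T))$.
Every element of $S'$ has more than $D/2$ edges into $Y$, and buckets in $Y$ contain no element of $T$.
Hence
\[
\Big(\frac12-2\delta\Big)D\|x_{S'}\|_1\le\sum_{b\in Y}\Big|\sum_{i\in b\cap S'}x_i\Big|\le\frac32\vartheta Ds+D\sigma_s(x)_1 .
\]
Since $\delta\le1/10$ and $\sigma_s(x)_1\le\sqrt s\gamma$, this proves \eqref{eq:T}.

\medskip\noindent\emph{Step 2: a nearly square system.}
Put $\ell=\lfloor\delta s\rfloor$, $t=\min\{n,\lfloor(1+6\delta)s\rfloor\}$ and $q=t+2\ell\le(1+8\delta)s$.
The least singular value of a $(t+\ell)\times t$ standard Gaussian matrix is at most $u(\ell+1)/(e\sqrt{t+\ell})$ with probability at most $u^{\ell+1}$.
For $t\ge2$ this is \cite[Proposition A.3]{HMT}, and for $t=1$ it is the usual lower tail of a chi-square variable.
We have $\ell+1>\delta s$, and a $q\times n$ matrix has at most $2^q\binom nt$ submatrices of this shape.
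By a union bound and \eqref{eq:gauss}, there is $G\in\R^{q\times n}$ with rows $g_i$ of norm at most $C\sqrt n$ such that
\begin{itemize}
\item every $(t+\ell)\times t$ submatrix has least singular value at least $\sqrt s\,(en/s)^{-C/\delta}$;
\item $\|Gz\|_2\le L(\sqrt s\|z\|_2+\|z\|_1)$ for all $z$, where $L=C\sqrt{\log(en/s)}$.
\end{itemize}
For small $c$, the noise on each measurement of $\ip{g_i}x$ is at most $\gamma$.

Compare each $\ip{g_i}x$ with $\pm\Gamma$, where $\Gamma=3L/\sqrt\delta+2$.
The decoder discards the rows reported to lie outside this range.
Since $\|Gx\|_2\le3L\sqrt s$, it discards at most $\ell$ rows.
The other rows have $|\ip{g_i}x|\le\Gamma+1$.

Let $b$ be the least integer with $P:=3\gamma2^b\ge2\Gamma+6$.
Each row is repeated $b$ more times.
For every retained row, these measurements give a number $v_i$ with $|v_i-\ip{g_i}x|\le3\gamma$, as follows.

In scheme (a) we bisect $[-P/2,P/2]$.
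The true value stays within $\gamma$ of the current interval, and $v_i$ is the final midpoint.
The state consists of at most $b\le m/s$ bits.

In scheme (b) we use a Gray code, namely the waves $\sq(u/P)$ and $\sq(2^{j-1}u/P+\frac14)$ for $1\le j<b$.
They identify an arc of length $3\gamma$ modulo $P$, and exactly one wave jumps at each endpoint of an arc.
An interval of length $2\gamma$ contains at most one such endpoint.
So the word that is read belongs to a point within $\gamma$ of the true value, and $v_i$ is the midpoint of its arc.

\medskip\noindent\emph{Step 3: decoding.}
By linear programming, find $\tilde x$ with $\|\tilde x_{T^c}\|_1\le11\sqrt s\gamma/\delta$ and $|\ip{g_i}{\tilde x}-v_i|\le3\gamma$ for all retained rows.
The signal $x$ is feasible.
Let $h=\tilde x-x$, and let $U$ consist of $T$ and the $\ell$ largest entries of $h$ outside $T$ (all of them if there are fewer).
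Then $|U|\le t$ and
\[
\|h_{U^c}\|_1\le22\sqrt s\,\gamma/\delta,\qquad
\|h_{U^c}\|_2\le\|h_{T^c}\|_1/\sqrt{\ell+1}\le22\gamma\delta^{-3/2}.
\]
On the retained rows, $Gh_U$ therefore has norm at most $6\gamma\sqrt q+44L\sqrt s\,\gamma\delta^{-3/2}$.
The singular value bound gives $\|h\|_2\le(en/s)^{C/\delta}\gamma$.
So far we have used $q(b+2)+C\delta^{-2}\Lambda(s)$ measurements, which proves (a).

For (b), let $z=H_s(\tilde x)$.
Then $\sigma_{2s}(x-z)_1\le\sqrt s\gamma$, and \eqref{eq:H} gives $\|x-z\|_1\le Q\sqrt s\gamma$ with $Q=4(en/s)^{C/\delta}$.
Append the scheme of Theorem~\ref{thm:general} with sparsity $\min\{2s,n\}$, $E=\sqrt s\gamma$ and this $Q$.
It adds at most $C\delta^{-1}\Lambda(s)$ measurements and reduces the error to $\gamma$.
\end{proof}

\subsection{The memory lower bound}

A threshold is useful at a fine scale only if it lies close to $\ip{a_i}x$.
We show that a small state can rarely achieve this for a fresh Gaussian row.

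\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to prove the bound for a random signal independent of the rows.
We may then condition on any further randomness of the scheme.
Take $s$ disjoint blocks of $q=\lfloor n/s\rfloor$ coordinates.
Independently in each block, put at a uniform position a value uniform in $[\frac1{2\sqrt s},\frac1{\sqrt s}]$.
For any $z$ in the support of this distribution,
\[
\mathbb E\exp\big(-s\|x-z\|_2^2/\rho^2\big)\le\big(2\sqrt\pi\,\rho/q+e^{-1/(2\rho^2)}\big)^s .
\]
If $\rho\le c/\sqrt{\log(eq)}$, the second term in parentheses is at most $\rho/q$.
Markov's inequality then gives $\mathbb P(\|x-z\|_2\le\rho)\le(13\rho/q)^s$.
Put
\[
R=c\min\big\{(\log eq)^{-1/2},\ q2^{-B/s}\big\}.
\]

Fix $i$ and condition on $a_1,\dots,a_{i-1}$.
The state $\xi_{i-1}$ splits the signals into at most $2^B$ classes.
Let $x'$ be an independent draw from the class of $x$.
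Summing over the classes,
\[
\mathbb P(\|x-x'\|_2\le\rho)\le2^B(13\rho/q)^s\le(\rho/R)^s\qquad\text{for }\rho\le R .
\]
As $s\ge2$, it follows that $\mathbb E\|x-x'\|_2^{-1}\le2/R$.
Given the class and $a_i$, the threshold is fixed and $x,x'$ are independent with the same law.
Also $a_i$ is independent of $(x,x')$.
By Jensen's inequality,
\begin{equation}\label{eq:anti}
\mathbb P\big(|\ip{a_i}x-\tau_i|\le u\big)^2\le\mathbb P\big(|\ip{a_i}{x-x'}|\le2u\big)\le4u/R .
\end{equation}

Choose $\alpha$ of order $c'R(s/m)^3$ with $1/(2\alpha)$ an integer, where $c'$ is a small constant.
Divide the range of each nonzero entry into intervals of length $\alpha/\sqrt s$.
Let $\bar x$ be the center of the resulting $s$-dimensional cube that contains $x$.
Call $i$ a \emph{surprise} if $y_i\ne\sign(\ip{a_i}{\bar x}-\tau_i)$.
Apply \eqref{eq:anti} and Chebyshev's inequality with $u=\alpha^{4/5}R^{1/5}$.
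The probability of a surprise at $i$ is at most
\[
2\sqrt{u/R}+\alpha^2/u^2=3(\alpha/R)^{2/5}.
\]
So with probability at least $3/4$ there are at most $\kappa m$ surprises, where $\kappa=12(\alpha/R)^{2/5}$.
For small $c'$ we have $\kappa<1$ and $\kappa\log(e/\kappa)\le C\kappa^{5/6}\le s/m$.

Given the rows and $\bar x$, the set of surprises determines $y$, by running the scheme.
Hence runs with at most $\kappa m$ surprises produce at most $(e/\kappa)^{\kappa m}\le e^s$ different outputs.
Under the same conditioning, $x$ is uniform on its cube.
A ball of radius $\alpha/50$ covers at most a fraction $(\sqrt{2\pi e}/50)^s$ of that cube.
Therefore
\[
\mathbb P\big(\|x-\hat x\|_2\le\alpha/50\big)\le\tfrac14+\big(e\sqrt{2\pi e}/50\big)^s\le\tfrac12 .
\]
Finally, $\log(eq)\le m/s$ and $q\ge n/(2s)$, so $\alpha/50$ is at least the stated bound.
\end{proof}

\section{Discussion}\label{sec:disc}

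\subsection{Related work}

The closest results are those of Baraniuk et al.\ \cite{BFNPW}, Saab, Wang and Y\i lmaz \cite{SWY}, and Boufounos \cite{B12}.
The first two have efficient decoders and lose a logarithm in the exponent.
The third introduced the quantizer \eqref{eq:model}.
Decoding such measurements from coarse to fine periods is also due to Boufounos \cite{B11}, and Proposition~\ref{prop:polish} is a version of that idea.
For fixed thresholds, the polynomial rates are by now known up to logarithms \cite{JLBB,MM,CMY}.

One can also quantize $O(s)$ measurements finely.
With Vandermonde matrices, poor conditioning costs on the order of $s^2\log(n/s)$ extra bits.
Bakshi, Jaggi, Cai and Chen \cite{BJCC} obtain an order-optimal number of bits with high probability for each fixed signal.
Our guarantees hold for all signals simultaneously.

Several of our tools come from sketching and coding theory.
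The expander estimates follow Berinde et al.\ \cite{BGIKS}, and halving the number of large entries in rounds follows Porat and Strauss \cite{PS}.
Lemma~\ref{lem:value} concatenates a Chinese remainder code \cite{GRS} with a small inner code.
Lemma~\ref{lem:amp} adapts the distance amplification of Alon et al.\ \cite{ABNNR} to the circle, and its recursive use is in the spirit of Spielman's codes \cite{Spielman}.
An ordinary binary code would not serve here, since a memoryless quantizer cannot combine bits and the redundancy has to be added before rounding.
The closure procedure in the proof of Theorem~\ref{thm:sharp} is Viderman's method for locating erasures in expander codes \cite{Vid}.
Supersets of the support were used in one-bit compressed sensing in \cite{FGM,MMP}.

\subsection{Conclusions}

Fixed linear measurements followed by a memoryless one-bit quantizer encode sparse signals at the entropy bound.
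The encoding can be decoded in polynomial time and, at a constant factor in length, survives a constant fraction of adversarial errors.
Adaptive thresholds reach the sharp exponent with little memory for a suitable matrix, and cannot do so for a Gaussian one.

The results have limits.
The constants are large and we have not tried to make the schemes practical.
The accuracy $\gamma$ is fixed when the scheme is designed, and we claim nothing when the noise or the sparsity defect exceeds that level.
We do not know whether the sharp exponent is compatible with a small constant fraction of flips.
Nor do we know whether a memoryless quantizer applied to Gaussian measurements can reach the entropy bound with a polynomial-time decoder.

\begin{thebibliography}{99}\small

\bibitem{ABNNR} N.~Alon, J.~Bruck, J.~Naor, M.~Naor and R.~Roth. Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs. \emph{IEEE Trans. Inform. Theory} 38, 1992.

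\bibitem{BJCC} M.~Bakshi, S.~Jaggi, S.~Cai and M.~Chen. SHO-FA: Robust compressive sensing with order-optimal complexity, measurements, and bits. \emph{IEEE Trans. Inform. Theory} 62, 2016.

\bibitem{BFNPW} R.~Baraniuk, S.~Foucart, D.~Needell, Y.~Plan and M.~Wootters. Exponential decay of reconstruction error from binary measurements of sparse signals. arXiv:1407.8246, 2014.

\bibitem{BGIKS} R.~Berinde, A.~Gilbert, P.~Indyk, H.~Karloff and M.~Strauss. Combining geometry and combinatorics: A unified approach to sparse signal recovery. \emph{Allerton Conference}, 2008.

\bibitem{B11} P.~Boufounos. Hierarchical distributed scalar quantization. \emph{SampTA}, 2011.

\bibitem{B12} P.~Boufounos. Universal rate-efficient scalar quantization. \emph{IEEE Trans. Inform. Theory} 58, 2012.

\bibitem{BJKS} P.~Boufounos, L.~Jacques, F.~Krahmer and R.~Saab. Quantization and compressive sensing. arXiv:1405.1194, 2014.

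\bibitem{CR} E.~Cand\`es and J.~Romberg. Encoding the $\ell_p$ ball from limited measurements. \emph{Data Compression Conference}, 2006.

\bibitem{CMY} J.~Chen, A.~Mazumdar and M.~Yuan. Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals. arXiv:2607.06750, 2026.

\bibitem{CG} E.~Chou and C.~S.~G\"unt\"urk. Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements. \emph{Constr. Approx.} 44, 2016.

\bibitem{FGM} L.~Flodin, V.~Gandikota and A.~Mazumdar. Superset technique for approximate recovery in one-bit compressed sensing. \emph{NeurIPS}, 2019.

\bibitem{GRS} O.~Goldreich, D.~Ron and M.~Sudan. Chinese remaindering with errors. \emph{IEEE Trans. Inform. Theory} 46, 2000.

\bibitem{GFR} V.~Goyal, A.~Fletcher and S.~Rangan. Compressive sampling and lossy compression. \emph{IEEE Signal Process. Mag.} 25, 2008.

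\bibitem{HMT} N.~Halko, P.-G.~Martinsson and J.~Tropp. Finding structure with randomness. \emph{SIAM Review} 53, 2011.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.

\bibitem{HS} T.~Huynh and R.~Saab. Fast binary embeddings, and quantized compressed sensing with structured matrices. arXiv:1801.08639, 2018.

\bibitem{JLBB} L.~Jacques, J.~Laska, P.~Boufounos and R.~Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Trans. Inform. Theory} 59, 2013.

\bibitem{Kuhn} T.~K\"uhn. A lower estimate for entropy numbers. \emph{J. Approx. Theory} 110, 2001.

\bibitem{MM} N.~Matsumoto and A.~Mazumdar. Robust 1-bit compressed sensing with iterative hard thresholding. arXiv:2310.08019, 2023.

\bibitem{MMP} N.~Matsumoto, A.~Mazumdar and S.~Pal. Improved support recovery in universal one-bit compressed sensing. arXiv:2210.16657, 2022.

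\bibitem{PVrob} Y.~Plan and R.~Vershynin. Robust 1-bit compressed sensing and sparse logistic regression: A convex programming approach. \emph{IEEE Trans. Inform. Theory} 59, 2013.

\bibitem{PVtess} Y.~Plan and R.~Vershynin. Dimension reduction by random hyperplane tessellations. \emph{Discrete Comput. Geom.} 51, 2014.

\bibitem{PS} E.~Porat and M.~Strauss. Sublinear time, measurement-optimal, sparse recovery for all. \emph{SODA}, 2012.

\bibitem{SWY} R.~Saab, R.~Wang and \"O.~Y\i lmaz. From compressed sensing to compressed bit-streams: practical encoders, tractable decoders. arXiv:1604.00700, 2016.

\bibitem{Spielman} D.~Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.

\bibitem{Vid} M.~Viderman. Linear-time decoding of regular expander codes. \emph{ACM Trans. Comput. Theory} 5, 2013.

\end{thebibliography}
\end{document}
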